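\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\E{\mathbb E}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\d{\delta}
\def\g{\gamma}
\def\la{\lambda}
\def\vp{\varepsilon}
\def\hat{\widehat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sinc}{sinc}
\def\Sym{{\rm Sym}}
\def\Ad{{\rm Ad}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title{The optimal spectral gap of the unitary groups:\\ the sharp form of Rider's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\g_n(\d)$ be the smallest possible bound on the other non-trivial Fourier coefficients of a probability on $U(n)$ whose coefficient at the defining representation and its conjugate is $\d I$. Rider's theorem, in the form published by Pisier, shows that $\g_n(1/2)$ stays away from $1/2$ and is at most $1/4+o(1)$. We prove that $\g_n(\d)=(2n^2\d^2-1)/(2n^2-1)$ whenever $14\le n\d\le n-14$, and that for large $n$ the true range of this formula is $2^{-1/2}+o(1)\le n\d\le n-1-o(1)$. We also prove that $\g_n(\d)\le\d^2$ for every $n\ge1$ and every $\d\le1/2$, so that any product of unitary groups carries a probability with the same gap as a classical Riesz product. Finally, we compute the exact gap of the conjugation average of the Haar measure of $U(k)\subset U(n)$ for all $k<n$, which answers a question of Pisier.
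\end{abstract}

\tableofcontents
\bigskip

For $0<\d\le1/2$, the Riesz product $\prod(1+2\d\cos t_j)$ on $\T^{\mathbb N}$ has Fourier coefficient $\d$ at the coordinates and their conjugates, and at most $\d^2$ at all other non-trivial characters. This gap is the starting point of Drury's proof \cite{Dr} that the union of two Sidon sets is Sidon. To treat non-commutative compact groups, one needs such a gap on $U(n)$, uniformly in $n$. The non-commutative union theorem was announced by Rider \cite{Ri}, and the proof was reconstructed by Pisier \cite{P}.

Let $\sigma_n$ be the defining representation of $U(n)$ and let $S_n=\{\sigma_n,\bar\sigma_n\}$. For $0<\d<1$ we set
$$\g_n(\d)=\inf_\mu\ \sup\{\|\hat\mu(\pi)\|\mid \pi\text{ irreducible, non-trivial, }\pi\notin S_n\},$$
where $\mu$ runs over the probabilities on $U(n)$ with $\hat\mu(\sigma_n)=\d I$. Let $\mu_{k,n}$ be the average of the conjugates of the Haar measure of $U(k)\oplus I_{n-k}$. The main theorem of \cite{P} (Theorem 2.1 there) uses $\mu_{k,n}$ with $k\approx n/2$ to show that
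$$\sup\nolimits_{n\ge4}\g_n(1/2)<1/2\quad\text{and}\quad\limsup\nolimits_{n}\g_n(1/2)\le1/4 .$$
A remark at the end of \cite[\S2]{P} asks whether $\mu_{k,n}$ has a gap close to $(1-\theta,(1-\theta)^2)$ when $k/n\to\theta$, for the values of $\theta$ not reached by the proof. (The lemmas there assume $k\ge(n-1)/2$, although the remark prints the opposite inequality. We treat all $k$.)

In \S\ref{s2} we answer this question by computing the gap of $\mu_{k,n}$ exactly. It turns out that Rider's measures never reach the value $\d^2$ of the Riesz products. In \S\ref{s3} we construct measures that do. In particular, Rider's theorem holds with the constant $1/4$ for \emph{every} $n\ge1$, and no smaller constant works for all $n$. Our main result, in \S\ref{s4}, is the exact value
$$\g_n(\d)=\frac{2n^2\d^2-1}{2n^2-1}\qquad(14\le n\d\le n-14).$$
Thus $\g_n(1/2)=(n^2-2)/(4n^2-2)$ for all $n\ge28$. In \S\ref{s5} we find asymptotically the two points where this formula ceases to hold.

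The closest recent work that we know is that of Avni, Glazer, Keevash and Lifshitz \cite{AGKL}. In compact classical groups of large rank they prove the character bound
$$|\chi(g)|\le\chi(1)^{1-(1+o(1))\log(n/|\tr g|)/\log n}$$
when $|\tr g|$ is not too small. Once twists by the determinant are dealt with, such bounds lead to gaps of the form $\d^2+o(1)$ for fixed $\d$. They do not give exact values or statements valid for every $n$, and we do not use them. Alon and Puder \cite{AP} compute the distance between $1$ and the rest of the spectrum for averages of the Haar measures of the \emph{coordinate} subgroups $U(k)$, which is a different quantity. The Fourier coefficients of $\mu_{k,n}$ are relative dimensions in the Gelfand--Tsetlin graph, for which determinantal formulae appear in \cite{BO,Pe}. We estimate them instead by the FKG inequality, a familiar tool for interlacing patterns. We also use Kostant's observation \cite{Ko} that characters are bounded by $1$ at a Coxeter element.

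\section{Notation. Background. Spectral gaps}\label{s1}

We follow the terminology of \cite{P}. For a measure $\mu$ on a compact group $G$, let $\hat\mu(\pi)=\int\bar\pi\,d\mu$. A probability $\mu$ has a \emph{$(\d,\g)$-spectral gap} with respect to $\Lambda\subset\hat G$ if $\hat\mu=\d I$ on $\Lambda$ and $\|\hat\mu(\pi)\|\le\g$ for all non-trivial $\pi\notin\Lambda$. If such a $\mu$ exists, $\Lambda$ is called \emph{$(\d,\g)$-isolated}. On $U(n)$, the set $\Lambda$ is always $S_n$.

The irreducible representations $\pi_\la$ of $U(n)$ are indexed by the signatures $\la=(\la_1\ge\dots\ge\la_n)\in\Z^n$. We write $\chi_\la$ for the character and $d_\la$ for the dimension, and we put
$$|\la|=\sum|\la_i|,\qquad s(\la)=\sum\la_i .$$
We call $|\la|$ the \emph{degree}. Let $\alpha$ be the partition formed by the positive entries of $\la$, and $\beta$ the one formed by the absolute values of the negative entries. We say that $\la$ is \emph{mixed} if both are non-empty. The \emph{columns} of $\la$ are those of the Young diagrams of $\alpha$ and $\beta$.

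For $g\in U(n)$ let $p_j=\tr(g^j)$ and $p_1=X+iY$. The representations of degree $1$ form $S_n$. For $n\ge2$, those of degree $2$ are $\Sym^2$, $\wedge^2$, their conjugates, and $\Ad=\pi_{(1,0,\dots,0,-1)}$, with
\begin{equation}\label{deg2}
\chi_{\Sym^2}=\tfrac12(p_1^2+p_2),\qquad\chi_{\wedge^2}=\tfrac12(p_1^2-p_2),\qquad\chi_{\Ad}=|p_1|^2-1 .
\end{equation}

Given a random matrix $g\in U(n)$, let $\mu[g]$ be the law of $vg^{\pm1}v^{-1}$, where $v$ is Haar distributed and the sign is uniform, all independent. Its Fourier coefficient at $\pi_\la$ is a real scalar, which we write as
$$\hat{\mu[g]}(\la)=\langle\chi_\la\rangle/d_\la,\qquad\text{where }\langle f\rangle=\E\Re f(g).$$
All the measures that we construct are central and symmetric, so a representation and its conjugate need not be considered separately.

The Casimir operator acts on $\pi_\la$ by $C(\la)=\sum\la_i(\la_i+n+1-2i)$. This is a sum over the columns of $\la$: the $j$-th column of $\alpha$ or $\beta$, if it has length $p$, contributes
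\begin{equation}\label{col}
p(n+2j-1-p)\ge n.
\end{equation}
For $0<y\le1$ the heat kernel of $U(n)$ (see e.g. \cite{Le}) is a central symmetric probability $q_y$ with
$$\hat{q_y}(\la)=y^{C(\la)/n}.$$
Thus $\hat{q_y}(\sigma_n)=y$, and $0\le\hat{q_y}(\la)\le y^2$ if $\la$ has at least two columns.

\begin{pro}\label{low}
For $n\ge2$ and $0<\d<1$ we have
$$\g_n(\d)\ge\g_n^*(\d):=\frac{2n^2\d^2-1}{2n^2-1}\qquad\text{and}\qquad\g_n(\d)\ge1-\frac{4n}{2n+1}(1-\d).$$
In particular, $\g_n(\d)>\d^2>\g_n^*(\d)$ if $\d>(2n-1)/(2n+1)$.
\end{pro}

\begin{proof}
Let $\mu$ be any probability with a $(\d,\g)$-spectral gap, so that $\int X\,d\mu=n\d$. By \eqref{deg2},
$$2X^2=1+\Re(\chi_{\Sym^2}+\chi_{\wedge^2}+\chi_\Ad),\qquad 2X^2-\Re p_2=1+\Re(2\chi_{\wedge^2}+\chi_\Ad).$$
The first identity gives $2n^2\d^2\le1+(2n^2-1)\g$. Next, let $e^{i\theta_j}$ be the eigenvalues, $a_j=1-\cos\theta_j$ and $a=\sum a_j=n-X$. Then
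\begin{equation}\label{p2}
\Re p_2=n-4a+2\sum a_j^2 .
\end{equation}
Since $\sum a_j^2\le a^2$, we get $2X^2-\Re p_2\ge2n^2-n-4(n-1)a$. Integrating the second identity, we find
$$2n^2-n-4(n-1)n(1-\d)\le1+(2n+1)(n-1)\g,$$
which is the second bound. That bound exceeds $\d^2$ exactly when $1+\d>4n/(2n+1)$.
\end{proof}

\section{Rider's measures}\label{s2}

\begin{thm}\label{t1}
Let $1\le k<n$ and $m=n-k$. For every signature $\la$,
\begin{equation}\label{prod}
0\le\hat{\mu_{k,n}}(\la)\le\prod_{j=1}^k\frac{n-j}{n-j+\min\{|\la|,\max(j+1,3)\}} .
\end{equation}
For $d=1,2,3$ we have
\begin{equation}\label{sym}
\sup_{|\la|\ge d}\hat{\mu_{k,n}}(\la)=\hat{\mu_{k,n}}(\Sym^d)=\binom{m+d-1}{d}\Big/\binom{n+d-1}{d}.
\end{equation}
In particular, $\mu_{k,n}$ has a $\big(\frac mn,\frac{m(m+1)}{n(n+1)}\big)$-spectral gap, and the second number cannot be decreased.
\end{thm}

\begin{rem}[Pisier's question]
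If $k/n\to\theta$, for any $0<\theta<1$, the gap tends to $(1-\theta,(1-\theta)^2)$. More generally, \eqref{prod} and the example of $\Sym^d$ show that $\sup_{|\la|\ge d}\hat{\mu_{k,n}}(\la)\to(1-\theta)^d$ for each fixed $d$. For the measures of \cite[Theorem 2.1]{P}, the exact gap is $(\frac12,\frac{n+2}{4(n+1)})$ for even $n$, and $(\frac12,\frac{n+1}{4n})$ for odd $n\ge3$. The even case is implicit in the lemmas of \cite{P}.
\end{rem}

Fix $\la$. Let $N_j$ be the dimension of the space of $U(j)$-fixed vectors in $\pi_\la$, with $N_0=d_\la$. Then $\hat{\mu_{k,n}}(\la)=N_k/N_0$. For signatures of lengths $r$ and $r+1$, write $\kappa\prec\kappa'$ if $\kappa'_i\ge\kappa_i\ge\kappa'_{i+1}$ for all $i\le r$. By the branching rule, $N_j$ is the number of chains
\begin{equation}\label{chain}
0=\la^{(j)}\prec\la^{(j+1)}\prec\dots\prec\la^{(n)}=\la,\qquad\la^{(r)}\in\Z^r .
\end{equation}
We will compare $N_j$ with $N_{j-1}$. We use the FKG inequality \cite{FKG} in the following form: two non-decreasing functions on a finite distributive lattice are non-negatively correlated for the uniform probability.

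\begin{lem}\label{step}
Let $1\le j<n$ and assume $N_j>0$. Let $D_j=\sum_{i\le j}(\alpha_i+\beta_i)$. Then
$$N_{j-1}\ge\Big(1+\frac{D_j}{n-j}\Big)N_j .$$
\end{lem}

\begin{proof}
In a chain \eqref{chain} we have $\la^{(j+1)}=(a,0,\dots,0,-b)$ with $a,b\ge0$. We may keep $\la^{(j)}=0$, or replace it by $(a',0,\dots,0)$ with $1\le a'\le a$, or by $(0,\dots,0,-b')$ with $1\le b'\le b$. Each of these $1+a+b$ choices gives a chain counted by $N_{j-1}$, and all the chains obtained in this way are distinct. Hence
$$N_{j-1}\ge N_j(1+\E a+\E b),$$
where the chain \eqref{chain} is chosen uniformly. By passing to the conjugate representation for $b$, it suffices to prove that $\E a\ge(\alpha_1+\dots+\alpha_j)/(n-j)$.

Consider the array $x^r_i=\la_i^{(r)}$, where $1\le i\le j\le r\le n$. Its entries are non-negative, and it belongs to the set $\mathcal L$ of integer arrays such that
$$x^j=0,\qquad x^n=(\alpha_1,\dots,\alpha_j),\qquad x_i^{r+1}\ge x_i^r,\qquad x_i^r\ge x_{i+1}^{r+1}\quad(i<j).$$
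This set is a distributive lattice for the entrywise order. Its elements are the semistandard tableaux of shape $(\alpha_1,\dots,\alpha_j)$ on $n-j$ letters, and $a=x_1^{j+1}$ is the number of occurrences of the first letter. Since Schur polynomials are symmetric, the mean of $a$ over $\mathcal L$ is $(\alpha_1+\dots+\alpha_j)/(n-j)$.

Now condition the random chain on all the entries $\la_i^{(r)}$ with $i>j$. The only inequalities linking these to $x$ are $x_j^r\ge\la_{j+1}^{(r+1)}$. So $x$ is conditionally uniform on an increasing subset of $\mathcal L$. As $a$ is non-decreasing, FKG shows that its conditional mean is at least its mean over $\mathcal L$.
\end{proof}

One family of representations needs a separate estimate when $j=1$.

\begin{lem}\label{first}
If $\alpha=(1^p)$ and $\beta=(1^q)$ with $p+q\ge3$, then $N_1/N_0\le(n-1)/(n+2)$.
\end{lem}

\begin{proof}
The form $(U,V)\mapsto d_\la^{-1}\tr(d\pi_\la(U)d\pi_\la(V))$ on $\mathfrak{gl}_n$ is invariant, so it equals $A\tr(UV)+B\tr U\tr V$ for some $A,B$. Taking $U=V=I$ gives $s(\la)^2=An+Bn^2$. Summing over the matrix units $(U,V)=(E_{ij},E_{ji})$ gives $C(\la)=An^2+Bn$. The eigenvalues of $d\pi_\la(E_{11})$ lie in $\{-1,0,1\}$, and its kernel has dimension $N_1$. Therefore, with $d=p+q\in[3,n]$,
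$$1-\frac{N_1}{N_0}=A+B=\frac{C(\la)+s(\la)^2}{n(n+1)}=\frac{d(n+1)-2pq}{n(n+1)} .$$
The numerator is at least $d(n+1)-d^2/2\ge3n-3/2$, so the quotient is at least $3/(n+2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
We may assume $N_k>0$. We bound $N_j/N_{j-1}$ by the $j$-th factor in \eqref{prod}. If $\beta$ is empty, then $N_j=s_\la(1^{n-j})$, and the hook-content formula \cite[I.3]{Ma} gives
$$\frac{N_{j-1}}{N_j}=\prod_{i\le n-j}\Big(1+\frac{\la_i}{n-j+1-i}\Big)\ge1+\frac{|\la|}{n-j}.$$
The same holds if $\alpha$ is empty. If $\la$ is mixed, then $D_j\ge\min\{|\la|,j+1\}$. So Lemma \ref{step} suffices unless $j=1$, $D_1=2$ and $|\la|\ge3$, and that case is Lemma \ref{first}. This proves \eqref{prod}. Finally, $\prod_{j\le k}\frac{n-j}{n-j+d}$ is the ratio of binomial coefficients in \eqref{sym}, and the $U(k)$-fixed vectors of $\Sym^d\mathbb C^n$ form $\Sym^d\mathbb C^m$.
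\end{proof}

\section{A substitute for the Riesz products}\label{s3}

\begin{thm}\label{t2}
For every $n\ge1$ and every $0<\d\le\max\{1/2,\,1-2/n\}$, there is a central symmetric probability on $U(n)$ with a $(\d,\d^2)$-spectral gap.
\end{thm}

By Proposition \ref{low}, the conclusion is false for $n\ge2$ and $\d>1-2/(2n+1)$.

\begin{cor}\label{c1}
Let $G=\prod_{i\in I}U(n_i)$ be any product of unitary groups, and let $\Lambda\subset\hat G$ consist of the coordinates and their conjugates. Then $\Lambda$ is $(\d,\d^2)$-isolated for every $0<\d\le1/2$. If $I$ is infinite, it is not $(\d,\g)$-isolated for any $\g<\d^2$.
\end{cor}

\begin{proof}
For the first assertion, take the product of the measures of Theorem \ref{t2}. For the second, let $F\subset I$ be finite, $N=\sum_Fn_i$ and $X=\sum_F\Re\tr g_i$. Then $2X^2-|F|$ is the real part of a sum of non-trivial irreducible characters outside $\Lambda$, of total dimension at most $2N^2$. Hence $\g\ge\d^2-|F|/(2N^2)\ge\d^2-1/(2|F|)$.
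\end{proof}

To improve on $\mu_{k,n}$, we replace its Haar block by one with zero trace. For $k\ge2$, let
$$h=z\,\diag(1,\omega,\dots,\omega^{k-1})\in U(k),$$
where $\omega=e^{2\pi i/k}$ and $z$ is uniform on $\T$. Then $\tr h=0$ and $\E\tr(h^2)=0$. For a signature $\kappa$ of $U(k)$ let $c(\kappa)=\E\chi_\kappa(h)$, a real number.

\begin{lem}\label{cox}
We have $|c(\kappa)|\le1$, and $c(\kappa)=0$ unless $s(\kappa)=0$. If $s(\kappa)=0$ and $\kappa\ne0$, then:
\begin{itemize}
\item[(i)] $d_\kappa\ge k^2-k+1$ and $c(\kappa)/d_\kappa\le1/5$;
\item[(ii)] $d_\kappa\ge\binom k2\binom{k-2}2$, provided $k\ge4$ and $\pi_\kappa\ne\Ad$.
\end{itemize}
\end{lem}

\begin{proof}
In Weyl's character formula at $h$, the denominator has modulus $k^{k/2}$. By Hadamard's inequality the numerator has modulus at most $k^{k/2}$. So $|\chi_\kappa(h)|\le1$. The vanishing follows by integrating over $z$.

The partial sums $s_i=\kappa_1+\dots+\kappa_i$ form a concave sequence with $s_0=s_k=0$, so $s_i\ge1$ for $0<i<k$. Thus $\kappa$ dominates $(1,0,\dots,0,-1)$, and $0$ and all the roots are weights of $\pi_\kappa$. This gives (i) for $k\ge3$. For $k=2$ we have $\kappa=(a,-a)$ and $c(\kappa)/d_\kappa=(-1)^a/(2a+1)$, so (i) holds again.

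If $k\ge4$, either of the equalities $s_2=1$ and $s_{k-2}=1$ forces $\pi_\kappa=\Ad$. Otherwise $s_i\ge2$ for $2\le i\le k-2$ by concavity, so all the permutations of $(1,1,0,\dots,0,-1,-1)$ are weights. This gives (ii).
\end{proof}

Let $n=k+m$, and write the restriction of $\pi_\la$ to $U(k)\times U(m)$ as $\bigoplus_\kappa\pi_\kappa\otimes M_\kappa$. Then $\sum d_\kappa\dim M_\kappa=d_\la$ and $\dim M_0=d_\la\,\hat{\mu_{k,n}}(\la)$. If $g'\in U(m)$ is independent of $h$, we have
\begin{equation}\label{branch}
\hat{\mu[h\oplus g']}(\la)=d_\la^{-1}\sum\nolimits_\kappa c(\kappa)\,\E\Re\tr M_\kappa(g').
\end{equation}

\begin{lem}\label{tau}
Let $2\le m\le n-2$, $x=m/n$ and $\tau_m=(1-x^2)\mu_{n-m,n}+x^2\mu[h\oplus I_m]$. Then $\hat{\tau_m}(\la)=\hat{\mu_{n-m,n}}(\la)$ if $\la$ is not mixed, $\hat{\tau_m}(\Ad)=x^2$, and $|\hat{\tau_m}(\la)|\le x^2$ if $|\la|\ge3$.
\end{lem}

\begin{proof}
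Let $k=n-m$ and $P=\hat{\mu_{k,n}}(\la)$. By \eqref{branch},
$$\hat{\tau_m}(\la)=P+x^2d_\la^{-1}\sum\nolimits_{\kappa\ne0}c(\kappa)\dim M_\kappa .$$
If $\la$ is not mixed, no $\kappa\ne0$ with $s(\kappa)=0$ occurs, whence the first assertion. Under $\tau_m$ the mean of $|p_1|^2$ is $m^2+1-x^2$, so $\hat{\tau_m}(\Ad)=(m^2-x^2)/(n^2-1)=x^2$.

Let $|\la|\ge3$. Clearly $\hat{\tau_m}(\la)\ge-x^2$. By \eqref{sym}, $P\le B:=\binom{m+2}3/\binom{n+2}3$, so Lemma \ref{cox} gives $\hat{\tau_m}(\la)\le B+x^2(1-B)/5$. Now $B$ is the probability that a random $3$-subset of $n+2$ points avoids $k$ given points, so $1-B\le3k/(n+2)$. Since $m\ge2$ and $n\ge4$,
$$1-\frac B{x^2}=\frac{k(n-2/m)}{(n+1)(n+2)}\ge\frac{3k}{5(n+2)}\ge\frac{1-B}5 .$$
This gives $\hat{\tau_m}(\la)\le x^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By convolution, the set of admissible $\d$ is stable under products. It therefore suffices to treat $\d_*^2<\d\le\d_*$, where $\d_*=\max\{1/2,1-2/n\}$. For $n=1$, take the density $1+2\d\cos t$.

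\medskip\noindent{\bf The case $n\ge4$.}
Here $(1-2/n)^2<\d\le1-2/n$, so $n\d>\max\{1,n-4\}$. Let $\tau_n$ be the Dirac mass at $I$. For $m\in\{n-3,n-2,n\}$ with $m\ge n\d$, let
$$A_m=\tau_m*q_y,\qquad y=n\d/m .$$
Then $\hat{A_m}(\sigma_n)=\d$. By Lemma \ref{tau} and \eqref{col}, $|\hat{A_m}(\la)|\le\d^2$ for all $|\la|\ge2$, except possibly at $\Sym^2$, the exterior powers, and their conjugates. Moreover,
$$\hat{A_m}(\wedge^p)=\binom mp\binom np^{-1}y^{p(n+1-p)/n}.$$
For $2\le p<n$ this lies between $0$ and $\hat{A_m}(\wedge^2)$. For $p=n$ it is $0$ if $m<n$, and $\d$ if $m=n$. Put
$$R_m=\frac{\hat{A_m}(\Sym^2)}{\d^2}=\frac{(m+1)n}{m(n+1)}\,y^{2/n},\qquad T_m=\frac{\hat{A_m}(\wedge^2)}{\d^2}=\frac{(m-1)n}{m(n-1)}\,y^{-2/n}.$$
It suffices to find a convex combination of the $A_m$, giving weight at most $\d$ to $A_n$, for which the corresponding averages satisfy $T=1$ and $R\le1$. We use two facts.

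\smallskip
(a) \emph{If $m\le n-2$ and $m-1<n\d\le m$, then $T_m\le1$.} Indeed, $y>1-1/m$, so
$$(1-1/n)T_m\le(1-1/m)^{1-2/n}\le1-\frac{n-2}{nm}\le1-1/n.$$

(b) \emph{We have $(n+1)R_m+(n-1)T_m\le2n$ if $m<n$, or if $m=n$ and $\d\ge1/e$.} Indeed, this inequality amounts to $y^{2/n}\ge(m-1)/(m+1)$. For $m<n$ we have $y^{2/n}\ge y>1-2/n>(m-1)/(m+1)$. For $m=n$, use $e^{-2/n}\ge(n-1)/(n+1)$.

\smallskip
Suppose first that $T_{n-2}>1$. By (a) we have $n\d\le n-3$, and then, by (a) again, $T_{n-3}\le1$. So some convex combination of $A_{n-3}$ and $A_{n-2}$ has $T=1$, and (b) gives $R\le1$.

Suppose now that $T_{n-2}\le1$. Since $T_n=\d^{-2/n}>1$, some $(1-t)A_{n-2}+tA_n$ has $T=1$. With $x=1-2/n$, the weight $t$ is determined by
$$\d^{2/n}=b+(1-b)t,\qquad b=\frac{n(n-3)}{(n-1)(n-2)}\,x^{2/n}<1 .$$
We claim that $t\le\d$. The function $f(v)=v^{2/n}-b-(1-b)v$ is concave and $f(1)=0$. As $\d\le x$, it is enough to check that $f(x)\le0$, that is,
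$$x^{2/n}\,\frac{n^2-5n+8}{(n-1)(n-2)}\le x .$$
This follows from $x^{2/n}\le1-4/n^2=x(n+2)/n$ and from $(n+2)(n^2-5n+8)\le n(n-1)(n-2)$, which holds for $n\ge4$.

It remains to see that $R\le1$. If $n\ge6$, then $\d>4/9>1/e$ and (b) applies. If $n=5$, the assumption $T_3\le1$ means $\d\ge\frac35(\frac56)^{5/2}>0.38>1/e$, and (b) applies again. If $n=4$, then
$$R=RT=\big((1-t)\tfrac{6\sqrt2}5+t\big)\big((1-t)\tfrac{\sqrt2}3+t\big).$$
This concave function of $t$ equals $1$ at $t=1$, and equals $\frac9{20}+\frac{23\sqrt2}{60}<1$ at $t=1/2$. Hence it is less than $1$ for $t\le\d\le1/2$.

\medskip\noindent{\bf The case $n=2$.}
Let $\cos\phi=\d$ and
$$\mu=(1-\d^2)\,\mu_{1,2}*q_{2\d}+\d^2\mu[\diag(e^{i\phi},e^{-i\phi})].$$
Then $\hat\mu(\sigma_2)=\d$. The first term has non-negative coefficients, so $\hat\mu\ge-\d^2$ everywhere. Its coefficient vanishes unless $\la_1\ge0\ge\la_2$, so we may assume this, with $N=d_\la=|\la|+1\ge3$. Then $\hat{\mu_{1,2}}(\la)=1/N$ and $\la$ has at least two columns, so
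$$\hat\mu(\la)\le\frac{\d^2}N\big(4(1-\d^2)+U_N\big),\qquad U_N=\frac{\sin N\phi}{\sin\phi}.$$
We need $U_N\le N-4+4\d^2$. This holds because $U_3=4\d^2-1$, $U_4\le0$, and $U_N\le(1-\d^2)^{-1/2}\le1+4\d^2$ for all $N$.

\medskip\noindent{\bf The case $n=3$.}
Write $\d=2r^2$ with $8^{-1/2}\le r\le1/2$, and let $y=2r$. Take $h$ as above with $k=3$, and let
$$g=(r+h)(1+rh)^{-1},\qquad\rho=\mu[g].$$
(With a Haar matrix in place of $h$, this would be Hua's Poisson kernel \cite{Hu}.) Let $q'$ be the convolution of a heat kernel with a Gaussian measure on the center, chosen so that $\hat{q'}(\la)=y^{E(\la)/4}$, where $E(\la)=C(\la)+s(\la)^2$. We show that $\rho*q'$ has the required gap.

If $\la_3\ge0$, then $\chi_\la(g)$ is holomorphic in $z$ on the closed unit disc. So $\hat\rho(\la)=r^{|\la|}$. Since $E(\sigma_3)=4$, and $E(\la)\ge8$ for such $\la$ with $|\la|\ge2$, this settles all the signatures that are not mixed.

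The eigenvalues $w_j$ of $h$ satisfy $\prod(A+Bw_j)=A^3+B^3z^3$. Applying this to the characteristic polynomial of $g$, we find that the elementary symmetric functions of its eigenvalues are
$$e_j=\binom3j\big(r^j+(r^{3-j}-r^{3+j})\xi\big),\qquad\xi=\frac{z^3}{1+r^3z^3},$$
where $\E\xi=0$ and $\E|\xi|^2=1/(1-r^6)$. The variance of $e_1$ is $V=9r^4(1-r^2)^2/(1-r^6)\le9/28$. Hence
$$r^{-2}\hat\rho(\Ad)=\frac98-\frac{1-V}{8r^2}\in\Big[\frac18,\frac{19}{24}\Big].$$
This suffices, since $E(\Ad)=6$ and $19/24<2^{-1/4}\le y^{1/2}$.

For $\la=(1,1,-1)$ we have $\chi_\la=e_2\bar e_1-e_1$, $d_\la=6$ and $E(\la)=8$. The covariance of $e_2$ and $e_1$ lies in $[0,9r^3]$. So $\E\chi_\la\in[9r^3-3r,\,18r^3-3r]\subset[-6r^2,6r^2]$, which is what we need.

Up to conjugation, the remaining mixed $\la$ have $\la_1-\la_3\ge3$. Then $d_\la\ge10$. Also $C(\la)\ge11$ by \eqref{col}, and $E(\la)$ is even, so $E(\la)\ge12$. The Vandermonde determinant of the eigenvalues of $g$ has modulus $3^{3/2}(1-r^2)^3|1+r^3z^3|^{-2}$. Weyl's formula and Hadamard's inequality thus give $\E|\chi_\la(g)|\le(1+r^6)/(1-r^2)^3$. The desired bound $|\hat\rho(\la)|\,y^3\le r^2y^2$ then follows from
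$$1+r^6\le\frac{65}{64}<5r(1-r^2)^3 .$$
The last function is log-concave, so it is enough to check this at the endpoints, where it equals $1.18\ldots$ and $135/128$.
\end{proof}

\section{The best possible gap}\label{s4}

\begin{thm}\label{t3}
If $14\le n\d\le n-14$, then
$$\g_n(\d)=\frac{2n^2\d^2-1}{2n^2-1},$$
and the infimum is attained by a central symmetric probability.
\end{thm}

In this section and the next we write $\g=\g_n^*(\d)$ and $\Delta=1-\g$. Thus
\begin{equation}\label{rel}
n^2\d^2=n^2\g+\Delta/2,\qquad\g\le\d^2,\qquad\Delta=(1-\d^2)\frac{2n^2}{2n^2-1}.
\end{equation}
The case of equality in Proposition \ref{low} leads us to look for a random matrix $g$ such that
\begin{equation}\label{E}
X=n\d\ \text{ almost surely},\qquad\E Y^2=\Delta/2,\qquad\langle p_2\rangle=n\g .
\end{equation}

\begin{lem}\label{three}
Assume \eqref{E}, with $n\ge3$, and let $\mu=\mu[g]$. Then $\hat\mu(\la)=\d$ if $|\la|=1$, $\hat\mu(\la)=\g$ if $|\la|=2$, and
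$$|\hat\mu(\la)-\d\g|\le\frac{10\Delta}{(n-1)(n-2)}\qquad\text{if }|\la|=3 .$$
\end{lem}

\begin{proof}
By \eqref{rel}, $\langle p_1^2\rangle=n^2\g$ and $\langle|p_1|^2\rangle=n^2\g+\Delta$. The assertions in degrees $1$ and $2$ follow from \eqref{deg2}.

Up to conjugation and a constant factor, the characters of degree $3$ are
$$p_1^3\pm3p_1p_2+2p_3,\qquad p_1^3-p_3,\qquad(p_1^2\pm p_2)\bar p_1-2p_1 .$$
The value of each of these at the identity is at least $n(n-1)(n-2)$. With $J=\E(Y\Im p_2)$ we have
$$\langle p_1^3\rangle=n^3\d\g-n\d\Delta,\qquad\langle p_1^2\bar p_1\rangle=n^3\d\g+n\d\Delta,\qquad\langle p_1\rangle=n\d\g+n\d\Delta,$$
$$\langle p_1p_2\rangle=n^2\d\g-J,\qquad\langle p_2\bar p_1\rangle=n^2\d\g+J.$$
Since $(\Im p_2)^2\le2n(n-\Re p_2)$, the Cauchy--Schwarz inequality gives $|J|\le n\Delta$. Since $|\cos3\theta-\cos\theta|\le2(1-\cos2\theta)$, we have $|\langle p_3\rangle-\langle p_1\rangle|\le2n\Delta$, and so $|\langle p_3\rangle-n\d\g|\le3n\Delta$. Each polynomial $f$ in the list therefore satisfies $|\langle f\rangle-\d\g f(I)|\le10n\Delta$.
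\end{proof}

\begin{lem}\label{block}
Assume $\g\ge0$. Let $m\le n-2$ be a positive integer such that
\begin{equation}\label{feas}
m^2+mn\g\ge2n^2\d^2
\end{equation}
and $m\ge n\g+4$. Then there is a random $g'\in U(m)$, independent of $h\in U(n-m)$, such that $g=h\oplus g'$ satisfies \eqref{E}.
\end{lem}

\begin{proof}
Note that \eqref{feas} implies $m\ge n\d$, because $\g\le\d$. We take $g'$ diagonal, with entries $c_j\pm is_j$, where $s_j=(1-c_j^2)^{1/2}$. As $\tr h=0$ and $\E\tr(h^2)=0$, the first and third conditions in \eqref{E} read
$$\sum c_j=n\d,\qquad\E\sum c_j^2=(m+n\g)/2 .$$
Consider two vectors $(c_j)$ with sum $n\d$. In the first, all $c_j$ equal $n\d/m$, and $\sum c_j^2\le(m+n\g)/2$ by \eqref{feas}. In the second, $\lfloor(m-n\d)/2\rfloor$ of the $c_j$ equal $-1$, two have a common value in $[0,1]$, and the others equal $1$. There $\sum c_j^2\ge m-2\ge(m+n\g)/2$. A suitable random choice between the two vectors gives both conditions, and then $\E\sum s_j^2=(m-n\g)/2$.

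It remains to choose the signs in $Y=\sum\pm s_j$. For either vector, balancing the signs gives $Y^2\le m^{-1}\sum s_j^2$, and hence $\E Y^2\le(m-n\g)/(2m)\le\Delta/2$. Taking all signs equal gives $\E Y^2\ge(m-n\g)/2\ge2>\Delta/2$. A mixture of these two rules gives $\E Y^2=\Delta/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
By Proposition \ref{low}, we only have to construct a measure. We have $n\ge28$, and $n^2\g\ge195$ by \eqref{rel}. Let $m$ be the least positive integer satisfying \eqref{feas}, and let $k=n-m$. Then $m\ge n\d\ge14$ and $m-n\g\ge n\d(1-\d)\ge7$.

By \eqref{rel}, the integer $n-9$ satisfies \eqref{feas} as soon as $(n-9)^2\ge n(n+9)\g+1$. This is the case, since
$$n(n+9)\g\le(n-14)^2(1+9/n)=n^2-19n-56+1764/n\le n^2-19n+7 .$$
So $k\ge9$. Let $g$ be given by Lemma \ref{block}, and let $\mu=\mu[g]$.

Lemma \ref{three} settles degrees $1$ and $2$. In degree $3$, since $\Delta\le3(1-\d)$ and $(n-1)(n-2)\ge n^2/2$, it gives
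$$|\hat\mu(\la)|\le\d\g+60(1-\d)/n^2\le\g.$$

Let $|\la|\ge4$. By \eqref{prod},
$$\hat{\mu_{k,n}}(\la)\le B:=\frac{m(m+1)(m+2)(m+3)}{n(n+1)^2(n+2)} .$$
By \eqref{branch} and Lemma \ref{cox}(i),
$$|\hat\mu(\la)|\le B+\frac{1-B}{k^2-k+1}.$$
On the other hand, $m-1$ does not satisfy \eqref{feas}. Hence $(m-1)^2+(m-1)n\g<2n^2\g+1$, that is,
$$\g>H:=\frac{m(m-2)}{n(n+k+1)} .$$
It thus suffices to prove that $B+(1-B)/(k^2-k+1)\le H$, or equivalently that
\begin{equation}\label{goal}
k(k-1)(1-B/H)\ge1/H-1 .
\end{equation}
Since $m\ge14$ and $m+1=n+1-k$, we have
$$\frac BH=\frac{(n+1)^2-k^2}{(n+1)^2}\cdot\frac{(m+2)(m+3)}{(m-2)(n+2)}\le\frac{m+9}{n+2}=1-\frac{k-7}{m+k+2}.$$
Also $1/H-1=\big(3m(k+1)+k(2k+1)\big)/\big(m(m-2)\big)$. So \eqref{goal} follows from
$$\frac{m+k+2}{(m-2)(k-7)}\cdot\frac{3(k+1)+k(2k+1)/m}{k(k-1)}\le1 .$$
Both factors decrease in $m$ and in $k$ on the range $m\ge14$, $k\ge9$. At $(m,k)=(14,9)$ their product is $\frac{25}{24}\cdot\frac{591}{1008}<1$.
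\end{proof}

\section{The range of the formula}\label{s5}

The formula of Theorem \ref{t3} fails when $n\d<2^{-1/2}$, since its right-hand side is then negative. For $n\ge2$ it also fails when $n(1-\d)<2n/(2n+1)$, by Proposition \ref{low}. Asymptotically, there is no other obstruction.

\begin{thm}\label{t4}
For every $0<\vp\le1$ there is $n(\vp)$ such that, for $n\ge n(\vp)$,
$$\g_n(\d)=\frac{2n^2\d^2-1}{2n^2-1}\qquad\text{whenever}\quad2^{-1/2}+\vp\le n\d\le n-1-\vp .$$
\end{thm}

\begin{cor}
Let $\d_n$ be the supremum of the numbers $\d<1$ such that $S_n$ is $(\d,\d^2)$-isolated. Then $n(1-\d_n)\to1$.
\end{cor}

The corollary is immediate from the theorem and Proposition \ref{low}. In the rest of this section $n$ is large, and implicit constants depend only on $\vp$.

Near $\d=1$ we need matrices with small eigenangles whose characters can be computed. Let
$$W_N(\theta)=\diag\big(e^{i\theta(j-(N+1)/2)}\big)_{1\le j\le N}.$$
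Its determinant is $1$. Its trace is real and decreases from $N$ to $0$ as $\theta$ goes from $0$ to $2\pi/N$. When the trace is $N-v$ with $v>0$ bounded, we have $\theta^2\sim24v/N^3$, so that all the eigenangles are $O(N^{-1/2})$.

For a signature $\la$ of $U(n)$, let $\ell=\la_{\lceil n/2\rceil}$ and $\la^\circ=\la-(\ell,\dots,\ell)$. Then $\chi_\la=\det^\ell\cdot\chi_{\la^\circ}$.

\begin{lem}\label{arc}
Let $1\le u\le14$, and let $g_0=W_n(\theta)$ have trace $n-u$, with $0<\theta<2\pi/n$. For large $n$ and all $\la$,
$$|\chi_\la(g_0)|/d_\la\le\max\{0.6,\ e^{-|\la^\circ|/(3n)}\}.$$
\end{lem}

\begin{proof}
Let $x_{ij}=(j-i)\theta/2$ and $y_{ij}=x_{ij}+(\la_i-\la_j)\theta/2$. With $\sinc x=(\sin x)/x$, Weyl's formulae give
$$\chi_\la(g_0)/d_\la=\prod_{i<j}\sinc y_{ij}/\sinc x_{ij}.$$
The $x_{ij}$ tend to $0$ uniformly. A factor with $y_{ij}>2$ therefore has modulus at most $0.6$. A factor with $y_{ij}\le2$ lies between $0$ and $e^{-(y_{ij}^2-x_{ij}^2)/6}$, since $\log\sinc x=-x^2/6-\cdots$ has no positive Taylor coefficient. Finally,
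$$\sum_{i<j}(y_{ij}^2-x_{ij}^2)\ge\frac{\theta^2}2\sum_{i<j}(j-i)(\la_i-\la_j)=\frac{n\theta^2}4\sum_pp(n-p)(\la_p-\la_{p+1})\ge\frac{n^2\theta^2}8|\la^\circ|,$$
because $|\la^\circ|=\sum_p\min\{p,n-p\}(\la_p-\la_{p+1})$. We conclude using $\theta^2\sim24u/n^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
By Theorem \ref{t3}, only the two ends of the interval remain. In each case we construct $g$ satisfying \eqref{E}. By Lemma \ref{three}, it then suffices to show that $\mu=\mu[g]$ satisfies $|\hat\mu(\la)|\le\g$ for $|\la|\ge3$.

\medskip\noindent{\bf The case $2^{-1/2}+\vp\le n\d\le14$.}
Here $\g\ge\vp/n^2$, and Lemma \ref{block} applies with $m=20$. Let $k=n-20$ and $|\la|\ge3$. The trivial and adjoint representations of $U(k)$ each contain a non-zero $U(k-1)$-fixed vector. So their total contribution to \eqref{branch} has modulus at most
$$(\dim M_0+\dim M_\Ad)/d_\la\le\hat{\mu_{k-1,n}}(\la)=O(n^{-3}),$$
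by \eqref{sym}. By Lemma \ref{cox}(ii), the other terms contribute $O(n^{-4})$. Hence $|\hat\mu(\la)|\le\g$ for large $n$.

\medskip\noindent{\bf The case $1+\vp\le u:=n(1-\d)\le14$.}
Here $\g=1-2u/n+O(n^{-2})$. Let $Q=\sum(1-\cos\theta_j)^2$, the sum being over the eigenangles. When $X=n-u$, formula \eqref{p2} shows that the third condition in \eqref{E} reads
\begin{equation}\label{Q}
\E Q=2u-n\Delta/2=u+O(1/n).
\end{equation}
The matrix $g_0$ of Lemma \ref{arc} has $Q=O(1/n)$. We construct a second matrix $g_1$, with the same trace, with $Q$ larger than $u$, and with a well spread determinant.

Write $u=2r+v$, with $r\ge0$ an integer and $1/2<v\le5/2$. Let $\bar v=\min\{v,2\}$, $\eta=\vp/20$ and $N=n-r-1$. Let $\phi\in(0,\pi)$ be such that $a=1-\cos\phi$ lies in $[\bar v-2\eta,\bar v-\eta]$. The number $N-(v-a)-i\sin\phi$ has modulus less than $N$ for large $n$. So it equals $e^{-i\psi/N}\tr W_N(\theta')$, where $\theta'=O(n^{-3/2})$ and $\psi=\sin\phi+O(1/n)$ depend continuously on $\phi$. Set
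$$g_1=(-I_r)\oplus e^{i\phi}\oplus e^{-i\psi/N}W_N(\theta').$$
Then $\tr g_1=n-u$ and $\det g_1=(-1)^re^{i(\phi-\psi)}$. Moreover,
$$u+\vp/2\le Q(g_1)=4r+a^2+O(1/n)\le2u .$$
For the lower bound, note that $a^2\ge\bar v^2-8\eta$, and that $4r+\bar v^2-u\ge\vp$ both for $r=0$ and for $r\ge1$.

The angle $\phi$ ranges over an interval of length at least $\eta$, on which $\phi-\sin\phi$ has derivative $a\ge1/4$. So $\phi-\psi$ covers an interval of length $\eta/5$. We choose $\phi$ at random in such a way that $\phi-\psi$ is uniform on that interval. Then there is $c=c(\vp)>0$ such that
\begin{equation}\label{det}
|\E\det(g_1)^\ell|\le1-c\qquad\text{for all integers }\ell\ne0 .
\end{equation}

Let $g$ equal $g_1$ with probability $t$ and $g_0$ with probability $1-t$, where $t$ is determined by \eqref{Q}. Then $1/3\le t\le1-\vp/30$. So far $Y=0$. If the eigenangles of $g_0$ are replaced by their absolute values, then $X$ and $Q$ do not change, while $Y^2$ becomes of order $n$. Making this replacement with a suitable probability of order $n^{-2}$, we obtain $\E Y^2=\Delta/2$. Now \eqref{E} holds, and uniformly in $\la$,
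$$\hat\mu(\la)=d_\la^{-1}\Re\big((1-t)\chi_\la(g_0)+t\,\E\chi_\la(g_1)\big)+O(n^{-2}).$$

Let $|\la|\ge3$ and $L=3000/\vp$. If $|\la^\circ|>L$, Lemma \ref{arc} gives $|\hat\mu(\la)|\le1-30/n\le\g$ for large $n$.

Assume now that $d=|\la^\circ|\le L$, and let $\alpha,\beta$ be the two partitions of $\la^\circ$. Koike's formula \cite{Koi} states that
$$\chi_{\la^\circ}(g)=\sum\nolimits_\zeta(-1)^{|\zeta|}s_{\alpha/\zeta}(g)\,s_{\beta/\zeta'}(\bar g),$$
where $\zeta$ runs over the partitions and $\zeta'$ is the transpose of $\zeta$. So $\chi_{\la^\circ}$ is a polynomial in the $p_j$ and $\bar p_j$, independent of $n$. It is a positive multiple of $p_1^{|\alpha|}\bar p_1^{|\beta|}$ plus monomials with fewer than $d$ factors. For $g_0$ and $g_1$ we have $p_1=n-u$, and $p_j=n+O(1)$ for $j\le L$. Consequently
$$\chi_{\la^\circ}(g_i)/d_\la=1-du/n+O(n^{-2})\qquad(i=0,1).$$
If $\ell=0$, then $d\ge3$, and $0\le\hat\mu(\la)\le1-3u/n+O(n^{-2})\le\g$. If $\ell\ne0$, then \eqref{det} gives $|\hat\mu(\la)|\le1-c/3+O(1/n)\le\g$.
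\end{proof}

\begin{rem}[What is left open]
We have not computed $\g_n(\d)$ in the two end intervals where the formula fails. For $2\le n\le27$ we only obtain
$$\frac{n^2-2}{4n^2-2}\le\g_n(1/2)\le\frac14 .$$
Some restriction on $n$ is needed for equality on the left, since Proposition \ref{low} gives $\g_2(1/2)\ge1/5>1/7$. We do not know the least $n$ from which equality holds.
\end{rem}

\end{document}
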